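\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\cA{\mathcal{A}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{On the impossibility of closed-form optimal interference alignment for four or more users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explicit constructions for interference alignment on the generic constant MIMO interference channel with $K$ users and $N$ antennas per node. It is trivial to carry about $N$ data streams in total, and strategies carrying about $\frac{2K}{K+1}N$ streams are known to exist. For three users an optimal strategy is given by the eigenvector formula of Cadambe and Jafar. Is there such a formula for more users, even one that is only asymptotically optimal? We show that there is not. By a closed form we mean a bounded sequence of matrix additions, multiplications, inversions and eigenvector computations whose correctness follows by substituting the eigenvector equations. For every $K\ge4$, a closed form carries at most
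\[
\left(\frac{K}{2+(2-\sqrt2)(K-3)}+o(1)\right)N
\]
streams as $N\to\infty$, which is a constant factor below the optimum.

When the users are served equally we determine the exact loss for large $K$. Closed forms carry $(1+o_K(1))N$ streams and no more, so they are half optimal and plain zero forcing is asymptotically the best of them. The proofs establish an overlap gap property for subspaces, with the dimension of a variety taking the place of a first moment.
\end{abstract}

\section{Introduction}

Interference alignment is one of the main techniques of network information theory. Several transmitters choose their signal spaces jointly, so that at each receiver the unwanted signals overlap and leave room for the wanted one~\cite{CJ}. In its basic multi-antenna form it is a problem about subspaces. There are $K\ge 3$ transmitter--receiver pairs, each node has $N$ antennas, and the \textit{channel} is a tuple $H=(H_{ij})_{i\ne j}$ of complex $N\times N$ matrices.

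\begin{Definition}
A \emph{strategy} with \emph{allocation} $(d_1,\dots,d_K)$ is a tuple $x=(V_1,\dots,V_K,U_1,\dots,U_K)$ of subspaces of $\C^N$ with $\dim V_j=\dim U_j=d_j$. It is \emph{aligned} for $H$ if
\[
u^{T}H_{ij}v=0\qquad\text{for all } i\ne j,\ u\in U_i,\ v\in V_j .
\]
Its total number of streams, or degrees of freedom, is $D=d_1+\dots+d_K$.
\end{Definition}

Conjugating the $U_i$ gives the usual Hermitian form of the condition. The direct links $H_{ii}$ are generic and play no role. As in~\cite{BCT}, the channel is constant and there are no symbol extensions.

With equal allocations $d_j=d$, existence is completely understood. Bresler, Cartwright and Tse~\cite{BCT} proved that a generic channel has an aligned strategy if and only if $d\le 2N/(K+1)$; see also~\cite{YGJK,RLL}. For large $K$ this is twice the value $d=\lfloor N/K\rfloor$ achieved by \textit{zero forcing}, in which the $V_j$ are fixed in advance and each $U_i$ is chosen to annihilate the interference.

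Much less is known about how to write a strategy down. For $K=3$, Cadambe and Jafar~\cite{CJ} reach the optimum $d=N/2$ by taking eigenvectors of a product of channel matrices and their inverses. Tresch, Guillaud and Riegler~\cite{TGR} gave an eigenvector construction for $d=1$ and $K=N+1$, that is, for the ratio $d/N=1/(K-1)$. They pointed out that numerical solutions appear for almost twice as many users, and suggested that their method might scale better. The existence proofs for $K\ge4$ are not constructive, and the shortage of closed forms was one reason for the introduction of iterative algorithms~\cite{GCJ}.

On the negative side, feasibility is NP-hard to decide for worst-case channels~\cite{RSL}, but this does not concern generic ones. In the boundary case $2N=(K+1)d$ there are finitely many aligned strategies. They are counted in~\cite{BCT,GBS}, and it is argued in~\cite{BCT} that they have no simple exact description. Once a single stream is given up, however, the solutions form a variety of positive dimension and counting no longer applies. To our knowledge, no earlier result rules out a formula achieving $99.9\%$ of the optimum, for any $K$.

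We rule this out for every $K\ge4$. The term `closed form' is used informally in the literature, so we define it in Section~\ref{secDefs}. With that definition our results are as follows.

\begin{Theorem}[informal]
Fix $K$ and let $N\to\infty$.
\begin{itemize}
\item Closed forms achieve a $1-o(1)$ fraction of the optimal number of streams if $K=3$, and do not if $K\ge4$.
\item With equal allocations, the best fraction achieved by closed forms tends to $1/2$ as $K\to\infty$.
\end{itemize}
\end{Theorem}

The table shows the limiting values of $D/N$, to three decimals. Its middle row applies to every allocation, and so also to time sharing between closed forms.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$K$ & $3$ & $4$ & $5$ & $6$ & $10$ & $\to\infty$\\
\midrule
Known to exist~\cite{BCT} & $1.5$ & $1.6$ & $1.667$ & $1.714$ & $1.818$ & $2$\\
Our upper bound for closed forms & -- & $1.547$ & $1.577$ & $1.597$ & $1.639$ & $1.707$\\
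Closed form serving three users~\cite{CJ} & $1.5$ & $1.5$ & $1.5$ & $1.5$ & $1.5$ & $1.5$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Closed forms and stable algorithms}\label{secDefs}

We work with two classes of constructions. The first is defined by the operations it may use, and the second by how its output responds to a change in the channel.

\subsubsection{Closed forms}

A \textit{program of length $s$} is a list of at most $s$ instructions. Each produces matrices of a fixed format, with at most $sN$ rows and at most $sN$ columns, in one of three ways:
\begin{itemize}
\item read a matrix $H_{ij}$, or write down an arbitrary constant matrix;
\item add or multiply two earlier matrices, or transpose, conjugate or invert one;
\item (\textit{eigenvector step}) given an earlier $n\times n$ matrix $M$, produce an $n\times r$ matrix $X$ and a diagonal $r\times r$ matrix $\Lambda$, which are meant to satisfy $MX=X\Lambda$.
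\end{itemize}
Among the matrices produced, $\bV_j$ and $\bU_j$ of format $N\times d_j$, for $1\le j\le K$, are designated as outputs. Submatrices, block matrices, orthogonal projections and null spaces of known dimension can all be expressed with the first two kinds of instruction.

One checks such a formula by expanding $\bU_i^TH_{ij}\bV_j$ and replacing $MX$ by $X\Lambda$ until nothing is left. To capture this, define a \textit{run} of the program on $H$ to be any evaluation in which the eigenvector steps return arbitrary $X$ and arbitrary diagonal $\Lambda$, subject only to all inverses existing. The \textit{defect} of the run is the sum of $\rank(MX-X\Lambda)$ over the eigenvector steps.

\begin{Definition}\label{defClosed}
A program of length $s$ is a \emph{closed form} for the allocation $(d_1,\dots,d_K)$ if the following hold.
\begin{enumerate}
\item[(C1)] On at least one channel it has a run of defect zero in which the outputs have full column rank and no $\Lambda$ repeats a diagonal entry more than $s$ times.
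\item[(C2)] In every run on every channel, $\rank(\bU_i^TH_{ij}\bV_j)\le s\cdot\mathrm{defect}$ for all $i\ne j$.
\end{enumerate}
\end{Definition}

If there are no eigenvector steps, (C2) says only that the formula is correct. In general, a check that uses at most $s$ substitutions writes $\bU_i^TH_{ij}\bV_j$ as a sum of at most $s$ products, each having a factor $MX-X\Lambda$, possibly transposed or conjugated. Every such check therefore gives (C2).

The program and its constants may depend on $N$ in any way. A quantity whose value is not used in the check, such as a normalizing factor or a random or optimized free parameter, may be computed by any method: we freeze it at its value in the run of (C1) and regard it as a constant.

\subsubsection{Stable algorithms}

The distance between two strategies with the same allocation is
\[
\dist(x,x')=\sum_{j=1}^K\big(\dim(V_j+V_j')-d_j\big)+\sum_{j=1}^K\big(\dim(U_j+U_j')-d_j\big).
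\]
It counts the dimensions that must be replaced and takes no account of angles. A \textit{Gaussian channel} has independent standard complex Gaussian entries.

\begin{Definition}
A measurable map $\cA$ from channels to strategies with a fixed allocation is a \emph{$\Delta$-stable algorithm} if, for a Gaussian channel $H$, almost surely
\begin{itemize}
\item $\cA(H)$ is aligned for $H$, and
\item $\dist(\cA(H),\cA(H'))\le\Delta$, where $H'$ is obtained by resampling any one given entry of $H$.
\end{itemize}
\end{Definition}

There is no restriction on how $\cA$ is computed, or on how long this takes.

\subsection{Main results}

For $K\ge4$ let
\[
c_K=\frac{K}{2+(2-\sqrt2)(K-3)} .
\]
Since $\frac12<2-\sqrt2<\frac23$, we have $\frac32<c_K<\frac{2K}{K+1}$. Our first result limits stable algorithms.

\begin{Theorem}\label{thmStable}
Let $K\ge4$, and suppose there is a $\Delta$-stable algorithm for an allocation with $D$ streams in total. Then:
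\begin{enumerate}
\item[(a)] $D\le c_KN+\Delta$.
\item[(b)] If $d_j\le\mu N$ for every $j$, then $D\le(1+4\mu^{1/3})N+\Delta$.
\end{enumerate}
\end{Theorem}

Closed forms need not be stable, because changing one entry of a matrix typically moves all of its eigenvectors. Nevertheless they obey the same bounds.

\begin{Theorem}\label{thmClosed}
Let $K\ge4$, and suppose there is a closed form of length $s$ for an allocation with $D$ streams in total. Put $\eta=8K^2s^3N^{-1/(s+1)}$. Then:
\begin{enumerate}
\item[(a)] $D\le(c_K+\eta)N$.
\item[(b)] If $d_1=\dots=d_K$, then $D\le(1+6K^{-1/3}+\eta)N$.
\end{enumerate}
Conversely, for all $K\ge3$ and $N\ge K-1$ there is a closed form of length $O(K^2)$ with $d_j=\lfloor N/(K-1)\rfloor$ for every $j$.
\end{Theorem}

For fixed $K$ we have $\eta\to0$ as $N\to\infty$ if $s$ is bounded, and even if $s\le\log N/(4\log\log N)$. Part (b) and the converse identify the leading constant for large $K$. The converse is a version of the known constructions~\cite{CJ,TGR}, and we include it to show that they fit Definition~\ref{defClosed}.

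The upper bounds rest on the Overlap Gap Property (OGP). Gamarnik and Sudan~\cite{GS} introduced it to show that local algorithms cannot find near-maximum independent sets in sparse random graphs, and Rahman and Vir\'ag~\cite{RV} obtained the sharp factor $2$. Versions for correlated instances were developed in~\cite{CGPR,GJW}. Our proof of Theorem~\ref{thmStable}(a) is the counterpart of the two-solution argument of~\cite{GS,GJW}. For part (b) we use the sequential forbidden structure of Wein~\cite{Wein}, together with the two-sided count of new constraints that Perkins and Wang~\cite{PW} gave for balanced independent sets in bipartite graphs. The analogy between independent sets and subspaces on which bilinear forms vanish is developed in~\cite{BCGQS}, and the dimension count for a single strategy is from~\cite{BCT,RLL}.

We add two things. The first is an OGP for subspaces, which holds with probability one and for every $N$. Because dimensions can be computed exactly, it appears as soon as $K=4$. The second is a way to turn any closed form into a stable algorithm at the cost of $o(N)$ streams. It replaces eigenvectors by combinations of short chains $z,Mz,M^2z,\dots$. Such chains span almost invariant subspaces, a fact that underlies the alignment schemes of~\cite{CJ}; here it is used to prove an impossibility result.

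\subsection{Future Directions}

We do not claim that $c_K$ is optimal for fixed $K$. For four users the best limiting value of $D/N$ for closed forms lies between $1.5$ and $1.547$. Can a closed form, for any number of users, beat the value $3/2$ obtained by serving only three of them?

Our theorems are not lower bounds on running time. They do not cover numerical iterations run to convergence, or formulas that solve linear systems in $N^2$ unknowns. Also, when there are eigenvector steps, (C2) asks for more than correctness on runs of defect zero. It would be interesting to know whether Theorem~\ref{thmClosed} survives if such linear systems are allowed, or if (C2) is required only at defect zero.

\section{A simple closed form}\label{secPositive}

This section proves the last statement of Theorem~\ref{thmClosed}. The construction aligns two interferers at each receiver, around a cycle. For $K=3$ it is the formula of~\cite{CJ}.

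\begin{Proposition}
Let $K\ge3$ and $1\le d\le N/(K-1)$. There is a closed form of length $O(K^2)$ for $(d,\dots,d)$, and it produces an aligned strategy for almost every channel.
\end{Proposition}

\begin{proof}
Read indices modulo $K$. Put $T_j=H_{j-1,j+1}^{-1}H_{j-1,j}$ and $M=T_K\cdots T_1$. Apply an eigenvector step to $M$ to get an $N\times d$ matrix $X$ and a diagonal matrix $\Lambda$. Set $\bV_1=X$ and $\bV_{j+1}=T_j\bV_j$ for $1\le j\le K-1$. In every run,
\begin{equation}\label{eqCycle}
H_{i,i+1}\bV_{i+1}=
\begin{cases}
H_{i,i+2}\bV_{i+2} & \text{if } i\ne K-1,\\
H_{i,1}\bV_1\Lambda+H_{i,1}(MX-X\Lambda) & \text{if } i=K-1.
\end{cases}
\end{equation}
Let $J_i$ be the $N\times(K-2)d$ matrix with blocks $H_{ij}\bV_j$ for $j\notin\{i,i+1\}$. With a constant $d\times N$ matrix $C_i$, define
\[
\bU_i^T=C_i\big(I-J_i(J_i^*J_i)^{-1}J_i^*\big).
\]
Then $\bU_i^TJ_i=0$. By~\eqref{eqCycle}, each $\bU_i^TH_{ij}\bV_j$ with $i\neq j$ has rank at most $\rank(MX-X\Lambda)$, which gives (C2).

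For almost every channel, $M$ has distinct eigenvalues. Taking $d$ independent eigenvectors makes the defect zero and gives each $\bV_j$ rank $d$. The matrices $H_{ij}$ with $j\notin\{i+1,i+2\}$ are not used to define the $\bV_j$, so almost surely each $J_i$ has full column rank. The projection in the definition of $\bU_i$ then has rank $N-(K-2)d\ge d$. By Fubini's theorem, almost every choice of the $C_i$ gives $\rank\bU_i=d$ for almost every channel. In particular (C1) holds.
\end{proof}

\section{Lower bounds against closed forms and stable algorithms}

In Section~\ref{secForbidden} we show that two configurations of aligned strategies almost surely do not occur along a slowly changing sequence of channels. In Section~\ref{secStable} we convert closed forms into stable algorithms. In Section~\ref{secProof} we show that a stable algorithm with too many streams would produce one of the two configurations.

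Fix an allocation, and write $Q=\sum_jd_j^2$. Let $P=K(K-1)N^2$ be the number of entries of a channel.

\begin{Definition}
The \emph{interpolation path} $H^{(0)},\dots,H^{(T)}$ starts from a Gaussian channel. Each step replaces one entry by a fresh Gaussian, going through the $P$ entries in a fixed cyclic order.
\end{Definition}

Every $H^{(t)}$ is a Gaussian channel, and $H^{(t+P)}$ is independent of $(H^{(0)},\dots,H^{(t)})$.

We begin with our substitute for the first-moment method. For a tuple $y=(x^1,\dots,x^m)$ of strategies, let
\[
r(y)=\sum_{i\ne j}\dim\Big(\sum_{k=1}^mU_i^k\otimes V_j^k\Big).
\]
All dimensions are complex. Families of tuples are constructible subsets of products of Grassmannians.

\begin{Lemma}\label{lemMoment}
Let $\cY$ be a constructible family of tuples with $\dim\cY<r(y)$ for every $y\in\cY$. Almost surely there is no $y\in\cY$ such that each $x^k$ is aligned for some channel on the interpolation path.
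\end{Lemma}

\begin{proof}
Fix times $t_1,\dots,t_m$; there are finitely many choices. The path is a linear function of the Gaussian vector $Z\in\C^{P+T}$ that lists the initial entries and the fresh ones. For fixed $y$, the requirement that $x^k$ be aligned for $H^{(t_k)}$ for all $k$ defines a linear subspace $L_y\subseteq\C^{P+T}$.

The vectors $Z$ that give a constant path form a subspace isomorphic to $\C^P$. On it the requirement says that $H_{ij}$ annihilates $\sum_kU_i^k\otimes V_j^k$ for all $i\ne j$, which has codimension $r(y)$. Hence $L_y$ has codimension at least $r(y)$ in $\C^{P+T}$. The constructible set $\{(y,Z):y\in\cY,\ Z\in L_y\}$ therefore has dimension less than $P+T$. Its projection to $\C^{P+T}$ lies in a proper subvariety and has measure zero.
\end{proof}

The family of all strategies has dimension $2\sum_jd_j(N-d_j)=2ND-2Q$, and a single strategy has $r=D^2-Q$. So if a Gaussian channel almost surely has an aligned strategy, then $Q\le D(2N-D)$. This is the necessary condition of~\cite{BCT,RLL}. Together with $Q\ge D^2/K$ it gives
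\begin{equation}\label{eqProper}
D\le\frac{2K}{K+1}N\qquad\text{and}\qquad D^2-Q\ge2D(D-N).
\end{equation}

\subsection{The Forbidden Structures}\label{secForbidden}

Let $S=(\bar V_1,\dots,\bar V_K,\bar U_1,\dots,\bar U_K)$ be any tuple of subspaces of $\C^N$, and let $|S|$ be the sum of their dimensions. The \textit{profile} of a strategy $x$ over $S$ consists of the numbers
\[
e_j=\dim(V_j+\bar V_j)-\dim\bar V_j,\qquad f_j=\dim(U_j+\bar U_j)-\dim\bar U_j .
\]
We write $b_j=e_j+f_j$, and we let $B(x\mid S)=\sum_jb_j$ be the number of new dimensions in $x$. Note that $B(x'\mid x)=\dist(x,x')$ and that
\begin{equation}\label{eqLip}
B(x'\mid S)\le B(x\mid S)+\dist(x,x').
\end{equation}

We need two counts. The first bounds the freedom in choosing $x$. Suppose $\dim\bar V=w$. A $d$-dimensional subspace $V$ with $e$ new dimensions is specified by the $(d-e)$-dimensional subspace $V\cap\bar V$ of $\bar V$ and an $e$-dimensional subspace of $\C^N/(V\cap\bar V)$. Such subspaces thus form a family of dimension at most
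\begin{equation}\label{eqFreedom}
(d-e)(w-d+e)+e(N-d).
\end{equation}
This is at most $dw+e(N-d)$, and it equals $e(N-e)$ when $w=d$.

The second count bounds the constraints that $x$ adds. Let $S$ be the componentwise sum of the strategies in a tuple $y$. We have
\[
(U_i\otimes V_j)\cap(\bar U_i\otimes\bar V_j)=(U_i\cap\bar U_i)\otimes(V_j\cap\bar V_j),
\]
and $\bar U_i\otimes\bar V_j$ contains all the earlier tensor products. So appending $x$ to $y$ increases $r$ by at least
\begin{equation}\label{eqConstraints}
\sum_{i\ne j}\big(d_id_j-(d_i-f_i)(d_j-e_j)\big)=\sum_j(D-d_j)b_j-\sum_{i\ne j}f_ie_j .
\end{equation}
With $B=B(x\mid S)$, the last sum satisfies
\begin{equation}\label{eqCross}
\sum_{i\ne j}f_ie_j=\Big(\sum_if_i\Big)\Big(\sum_je_j\Big)-\sum_je_jf_j\le\frac{B^2}{4}-\sum_je_jf_j .
\end{equation}

The first forbidden structure is a pair of strategies at an intermediate distance.

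\begin{Proposition}\label{propPair}
Let $K\ge4$ and $D>c_KN$, and put
\[
B_*=2(D-N)+\frac{2(2D-3N)}{K-3}.
\]
Almost surely there are no strategies $x,x'$, each aligned for some channel on the interpolation path, with $|\dist(x,x')-B_*|\le D-c_KN$.
\end{Proposition}

\begin{proof}
Fix a profile of $x'$ over $x$ whose total $B$ lies in this interval; there are finitely many. Let $\cY$ be the family of pairs with this profile. By~\eqref{eqFreedom} and~\eqref{eqConstraints},
\begin{align*}
\dim\cY&\le2ND-2Q+NB-\sum_j(e_j^2+f_j^2),\\
r(y)&\ge D^2-Q+DB-\sum_jd_jb_j-\sum_{i\ne j}f_ie_j\qquad\text{for all } y\in\cY.
\end{align*}
Using~\eqref{eqCross} and $e_j^2+e_jf_j+f_j^2\ge\frac34b_j^2$, we obtain
\[
\dim\cY-r(y)\le D(2N-D)-(D-N)B+\frac{B^2}{4}-\sum_j\Big(d_j^2-d_jb_j+\frac34b_j^2\Big).
\]
The form $d^2-db+\frac34b^2$ is positive definite. By Jensen's inequality the last sum is at least $(D^2-DB+\frac34B^2)/K$. Writing $a=D/K$, we conclude that $\dim\cY-r(y)$ is at most
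\[
g(B)=Ka\big(2N-(K+1)a\big)-\big((K-1)a-N\big)B+\frac{K-3}{4K}B^2 .
\]

This quadratic has its minimum at $2K((K-1)a-N)/(K-3)=B_*$. Completing the square gives
\begin{align*}
g(B)&=\frac{K-3}{4K}(B-B_*)^2-\frac{K}{K-3}\Big((2K^2-4K-2)a^2-(4K-8)aN+N^2\Big)\\
&=\frac{K-3}{4K}(B-B_*)^2-\frac{K}{K-3}(\alpha a-N)(\beta a-N),
\end{align*}
where $\alpha=2K-4-\sqrt2(K-3)=K/c_K$ and $\beta=2K-4+\sqrt2(K-3)$. Since
\[
\beta a-N\ge\alpha a-N=\frac{\alpha}{K}(D-c_KN)>0,
\]
it follows that
\[
g(B)\le\frac{K-3}{4K}\left((B-B_*)^2-\Big(\frac{2\alpha}{K-3}\Big)^2(D-c_KN)^2\right).
\]
This is negative, because $2\alpha/(K-3)>2(2-\sqrt2)>1$. Lemma~\ref{lemMoment} completes the proof.
\end{proof}

The second forbidden structure is a chain in which each strategy brings a moderate number of new dimensions. It is the subspace version of~\cite[Proposition 2.3]{Wein} and of its bipartite form in~\cite{PW}.

\begin{Proposition}\label{propChain}
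Let $D=(1+\eps)N$ with $0<\eps\le1$, and suppose $d_j\le\mu N$ for all $j$, where $64\mu\le\eps^3$. Put $m=\lceil2/\eps^2\rceil+1$. Almost surely there are no strategies $x^1,\dots,x^m$ such that
\begin{enumerate}
\item each $x^k$ is aligned for some channel on the interpolation path, and
\item $\eps N\le B(x^k\mid S_{k-1})\le2\eps N$ for $2\le k\le m$, where $S_k$ is the componentwise sum of $x^1,\dots,x^k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $S_0$ be the zero tuple. Fix the profile of each $x^k$ over $S_{k-1}$, with total $B_k$, and let $\cY$ be the corresponding family. Then $B_1=2D\le4N$. Since $m-2<2/\eps^2$, for every $k\le m-1$ we have
\begin{equation}\label{eqSpan}
|S_k|\le4N+2\eps N(m-2)\le\frac{8N}{\eps},\qquad\text{and so}\qquad\mu N|S_k|\le\frac{\eps^2N^2}{8}.
\end{equation}

Choose the strategies one at a time. By~\eqref{eqFreedom}, step $k$ adds at most $\mu N|S_{k-1}|+\sum_j(N-d_j)b_j$ to the dimension of the family. By~\eqref{eqConstraints} and~\eqref{eqCross}, it adds at least $\sum_j(D-d_j)b_j-B_k^2/4$ to $r$. Therefore, for every $y\in\cY$,
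\[
\dim\cY-r(y)\le\sum_{k=1}^m\Big(-\eps NB_k+\frac{B_k^2}{4}+\mu N|S_{k-1}|\Big).
\]
The first term is $(1-\eps^2)N^2$. For $k\ge2$, condition 2 gives $-\eps NB_k+B_k^2/4\le-\frac34\eps^2N^2$, so by~\eqref{eqSpan} the $k$th term is at most $-\frac58\eps^2N^2$. The sum is at most $N^2-\frac54N^2<0$, and Lemma~\ref{lemMoment} applies.
\end{proof}

We also need to know that a strategy aligned for a fresh channel cannot stay close to subspaces fixed in advance.

\begin{Lemma}\label{lemEscape}
Suppose the allocation satisfies~\eqref{eqProper}, and fix $S$. For a Gaussian channel, almost surely every aligned strategy $x$ satisfies the following.
\begin{enumerate}
\item[(a)] If $S$ is a strategy with the same allocation, then $N\,B(x\mid S)\ge2D(D-N)$.
\item[(b)] If $d_j\le\mu N$ for all $j$, then $N\,B(x\mid S)+\mu N|S|\ge2D(D-N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case~\eqref{eqFreedom} shows that the left side bounds the dimension of the family of strategies with the same profile over $S$ as $x$. By~\eqref{eqProper}, the right side is at most $r(x)=D^2-Q$. Apply Lemma~\ref{lemMoment} to each profile that violates the inequality.
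\end{proof}

\subsection{From closed forms to stable algorithms}\label{secStable}

Sums, products and inverses turn perturbations of small rank into perturbations of small rank. The next lemma replaces an eigenvector step by a polynomial map with the same property. The map is exact at one prescribed matrix and has small defect at every matrix.

\begin{Lemma}\label{lemKrylov}
Suppose $M_0X_0=X_0\Lambda_0$, where $X_0$ is $n\times r$ and $\Lambda_0$ is diagonal with no entry repeated more than $h$ times. There is a polynomial map $\Phi:\C^{n\times n}\to\C^{n\times r}$ with $\Phi(M_0)=X_0$ such that, for all $M$ and $M'$,
\[
\rank\big(M\Phi(M)-\Phi(M)\Lambda_0\big)\le h,\qquad\rank\big(\Phi(M)-\Phi(M')\big)\le\frac rh\,\rank(M-M').
\]
\end{Lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ be the columns of $X_0$, and $\lambda_1,\dots,\lambda_r$ the diagonal entries of $\Lambda_0$. List the indices so that equal $\lambda$'s are consecutive, and deal them cyclically into $h$ classes. Each class has at most $\lceil r/h\rceil$ members, and the $\lambda$'s within a class are distinct.

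For a class $G$ put $z_G=\sum_{l\in G}\xi_l$. For $l\in G$, define the $l$th column of $\Phi(M)$ to be $p_l(M)z_G$, where
\[
p_l(t)=\prod_{l'\in G\setminus\{l\}}\frac{t-\lambda_{l'}}{\lambda_l-\lambda_{l'}} .
\]
Since $M_0\xi_{l'}=\lambda_{l'}\xi_{l'}$, we have $p_l(M_0)z_G=\xi_l$. Hence $\Phi(M_0)=X_0$.

The $l$th column of $M\Phi(M)-\Phi(M)\Lambda_0$ is $(M-\lambda_lI)p_l(M)z_G$. This is a scalar multiple of $\prod_{l'\in G}(M-\lambda_{l'}I)z_G$, a vector that depends only on the class $G$. The first bound follows.

Finally, $M^k-(M')^k=\sum_{i=0}^{k-1}M^i(M-M')(M')^{k-1-i}$. Each $p_l$ has degree at most $q=\lceil r/h\rceil-1\le r/h$. So every column of $\Phi(M)-\Phi(M')$ lies in $\sum_{i=0}^{q-1}M^i\im(M-M')$, which gives the second bound.
\end{proof}

\begin{Proposition}\label{propConvert}
Suppose there is a closed form of length $s$ for $(d_1,\dots,d_K)$, and let $h\ge s$ be an integer. Put
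\[
d_j'=\max\{d_j-Ks^2h,\,0\},\qquad L=\max\{2,\,sN/h\}.
\]
Then there is a $6K^2L^s$-stable algorithm for $(d_1',\dots,d_K')$.
\end{Proposition}

\begin{proof}
\textit{Removing the eigenvector steps.} Take the channel $H_0$ and the run given by (C1). At each eigenvector step, apply Lemma~\ref{lemKrylov} to the matrices $M_0,X_0,\Lambda_0$ of that run, and replace the step by $X=\Phi(M)$, $\Lambda=\Lambda_0$. On $H_0$ the modified program reproduces the given run.

Every entry it computes is a rational function of the real and imaginary parts of the entries of $H$. The determinants of the matrices it inverts, and suitable maximal minors of its outputs, are nonzero at $H_0$. So on a set $\Omega$ of channels of full measure, the modified program is defined and its outputs have full column rank.

For $H\in\Omega$, this evaluation is a run of the original program with defect at most $sh$. Let $E_j$ be the matrix obtained by stacking $\bU_i^TH_{ij}\bV_j$ over all $i\ne j$. By (C2), $\rank E_j\le Ks^2h$. Thus the subspaces
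\[
W_j=\bV_j(\ker E_j),\qquad Y_j=\im\bU_j
\]
have dimension at least $d_j'$, and $u^TH_{ij}v=0$ whenever $u\in Y_i$, $v\in W_j$ and $i\ne j$.

\textit{Changing one entry.} Let $H,H'\in\Omega$ differ in one entry, and use primes for the matrices and subspaces computed from $H'$. We have the identities
\[
AC-A'C'=(A-A')C+A'(C-C'),\qquad A^{-1}-(A')^{-1}=A^{-1}(A'-A)(A')^{-1}.
\]
With Lemma~\ref{lemKrylov}, they show by induction that the results of the $t$th instruction differ by a matrix of rank at most $L^t$. Put $\rho=L^s$. Then $\rank(E_j-E_j')\le(K-1)(2\rho+1)$, so
\[
R=\ker(E_j-E_j')\cap\ker(\bV_j-\bV_j')
\]
has codimension at most $3K\rho$ in $\C^{d_j}$. The subspace $\bV_j(R\cap\ker E_j)=\bV_j'(R\cap\ker E_j')$ has codimension at most $3K\rho$ in both $W_j$ and $W_j'$. Similarly, $\bU_j(\ker(\bU_j-\bU_j'))$ has codimension at most $\rho$ in both $Y_j$ and $Y_j'$.

\textit{Fixing the dimensions.} Let $F_t$ be the span of the first $t$ coordinate vectors. For a subspace $W$ of dimension at least $d'$, let $\tau(W)=W\cap F_t$, with $t$ the least index for which this has dimension $d'$. Suppose $W\cap W'$ has codimension at most $c$ in both $W$ and $W'$, and that their indices satisfy $t\le t'$. Then $W\cap W'\cap F_t$ lies in $\tau(W)\cap\tau(W')$ and has dimension at least $d'-c$.

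Let the algorithm output $\tau(W_j)$ and $\tau(Y_j)$, with $d'=d_j'$. This strategy is aligned, and it is a semialgebraic, hence measurable, function of $H\in\Omega$. Each of its $2K$ subspaces contributes at most $3K\rho$ to the distance between the outputs on $H$ and $H'$.
\end{proof}

\subsection{Proof of the impossibility results}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thmStable}]
Let $\cA$ be $\Delta$-stable. Its allocation satisfies~\eqref{eqProper}. Run it along an interpolation path and put $x_t=\cA(H^{(t)})$. Almost surely, for all $t$, the strategy $x_t$ is aligned for $H^{(t)}$ and $\dist(x_{t-1},x_t)\le\Delta$.

(a) Suppose $D>c_KN+\Delta$, and take a path of length $P$. Then $D>\frac32N$, so $B_*>0$. By~\eqref{eqProper} we have $2D-3N\le\frac{K-3}{K+1}N$, and hence
\[
B_*\le2(D-N)+\frac{2N}{K+1}\le2(D-N)+\frac{2N}{5}.
\]
The channel $H^{(P)}$ is independent of $x_0$. So Lemma~\ref{lemEscape}(a) gives, almost surely,
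\[
\dist(x_0,x_P)\ge\frac{2D(D-N)}{N}=2(D-N)+\frac{2(D-N)^2}{N}>2(D-N)+\frac N2>B_* .
\]
Let $t$ be the first time at which $\dist(x_0,x_t)\ge B_*$. By~\eqref{eqLip}, this distance exceeds $B_*$ by at most $\Delta<D-c_KN$. This contradicts Proposition~\ref{propPair}.

(b) Suppose $D=(1+\eps)N$ with $\eps N>4\mu^{1/3}N+\Delta$. Then $64\mu<\eps^3$ and $\Delta<\eps N$, and $\eps<1$ by~\eqref{eqProper}. Let $m$ be as in Proposition~\ref{propChain}, and take a path of length $T=(m-1)P$.

For each fixed $t\le T-P$ and each fixed set of times up to $t$, the componentwise sum $S$ of the outputs at those times is independent of $H^{(t+P)}$. There are finitely many such choices. So almost surely the conclusion of Lemma~\ref{lemEscape}(b) holds for all of them, with $x=x_{t+P}$.

Put $t_1=0$ and $x^1=x_0$. Suppose $k\le m-1$ and we have chosen $x^1,\dots,x^k$, at times $t_1<\dots<t_k\le(k-1)P$, satisfying condition 2 of Proposition~\ref{propChain} so far. Their sum $S_k$ satisfies~\eqref{eqSpan}, and therefore
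\[
B(x_{t_k+P}\mid S_k)\ge2\eps(1+\eps)N-\frac{\eps^2N}{8}\ge\eps N .
\]
On the other hand $B(x_{t_k}\mid S_k)=0$. Let $t_{k+1}\le t_k+P$ be the first time $t>t_k$ at which $B(x_t\mid S_k)\ge\eps N$, and put $x^{k+1}=x_{t_{k+1}}$. By~\eqref{eqLip},
\[
\eps N\le B(x^{k+1}\mid S_k)\le\eps N+\Delta\le2\eps N .
\]
So we almost surely obtain a chain $x^1,\dots,x^m$ of the kind excluded by Proposition~\ref{propChain}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmClosed}]
The converse statement was proved in Section~\ref{secPositive}. For the upper bounds, put $\nu=N^{s/(s+1)}$, so that $\eta N=8K^2s^3\nu$. If $N^{1/(s+1)}<2$, then $\eta N>KN\ge D$ and there is nothing to prove.

Otherwise apply Proposition~\ref{propConvert} with $h=s\lceil\nu\rceil$. Then $L\le N^{1/(s+1)}$. We obtain a $\Delta$-stable algorithm with $D'$ streams in total, where
\[
\Delta\le6K^2\nu,\qquad D-D'\le K^2s^2h\le2K^2s^3\nu .
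\]
Thus $(D-D')+\Delta\le\eta N$, and part (a) follows from Theorem~\ref{thmStable}(a).

If the $d_j$ are equal, then so are the $d_j'$, and~\eqref{eqProper} gives $d_j'\le2N/K$. Part (b) follows from Theorem~\ref{thmStable}(b) with $\mu=2/K$, since $4\cdot2^{1/3}<6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGQS} X.~Bei, S.~Chen, J.~Guan, Y.~Qiao, and X.~Sun. From independent sets and vertex colorings to isotropic spaces and isotropic decompositions: another bridge between graphs and alternating matrix spaces. \textit{SIAM Journal on Computing}, 50, 2021.

\bibitem{BCT} G.~Bresler, D.~Cartwright, and D.~Tse. Feasibility of interference alignment for the MIMO interference channel. \textit{IEEE Transactions on Information Theory}, 60, 2014. arXiv:1303.5678.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar. Interference alignment and degrees of freedom of the $K$-user interference channel. \textit{IEEE Transactions on Information Theory}, 54(8):3425--3441, 2008.

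\bibitem{CGPR} W.-K. Chen, D.~Gamarnik, D.~Panchenko, and M.~Rahman. Suboptimality of local algorithms for a class of max-cut problems. \textit{Annals of Probability}, 47(3):1587--1618, 2019.

\bibitem{GJW} D.~Gamarnik, A.~Jagannath, and A.~S. Wein. Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics. \textit{SIAM Journal on Computing}, 53(1):1--46, 2024.

\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \textit{Annals of Probability}, 45, 2017.

\bibitem{GCJ} K.~Gomadam, V.~R. Cadambe, and S.~A. Jafar. Approaching the capacity of wireless networks through distributed interference alignment. arXiv:0803.3816, 2008.

\bibitem{GBS} \'O.~Gonz\'alez, C.~Beltr\'an, and I.~Santamar\'ia. On the number of interference alignment solutions for the $K$-user MIMO channel with constant coefficients. \textit{IEEE Transactions on Information Theory}, 61(11):6028--6048, 2015.

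\bibitem{PW} W.~Perkins and Y.~Wang. On the hardness of finding balanced independent sets in random bipartite graphs. arXiv preprint, 2023.

\bibitem{RV} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \textit{Annals of Probability}, 45, 2017.

\bibitem{RLL} M.~Razaviyayn, G.~Lyubeznik, and Z.-Q. Luo. On the degrees of freedom achievable through interference alignment in a MIMO interference channel. \textit{IEEE Transactions on Signal Processing}, 60, 2012. arXiv:1104.0992.

\bibitem{RSL} M.~Razaviyayn, M.~Sanjabi, and Z.-Q. Luo. Linear transceiver design for interference alignment: complexity and computation. \textit{IEEE Transactions on Information Theory}, 58, 2012.

\bibitem{TGR} R.~Tresch, M.~Guillaud, and E.~Riegler. On the achievability of interference alignment in the $K$-user constant MIMO interference channel. arXiv:0904.4343, 2009.

\bibitem{Wein} A.~S. Wein. Optimal low-degree hardness of maximum independent set. \textit{Mathematical Statistics and Learning}, 4, 2021.

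\bibitem{YGJK} C.~M. Yetis, T.~Gou, S.~A. Jafar, and A.~H. Kayran. On feasibility of interference alignment in MIMO interference networks. \textit{IEEE Transactions on Signal Processing}, 58, 2010.

\end{thebibliography}

\end{document}
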